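\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ptfrac}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary construction in weight $5/2$]
{An elementary construction of the weak harmonic Maass forms of weight $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ahlgren and Andersen which provides a
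basis for the weak harmonic Maass forms of weight $5/2$ with the eta multiplier,
and with it a mock modular form for the partition function. Each nonholomorphic
basis element is obtained from a finite average and one Cauchy integral in the
plane. We also express the coefficients of the mock modular forms as integrals
over an arc of the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

Several spaces of weak harmonic Maass forms of small weight have distinguished
bases with arithmetically interesting coefficients. Duke, Imamo\=glu and T\'oth
found such bases in weight $1/2$ \cite{DIT:Cycle} and in weight $2$
\cite{DIT:Inner}. Ahlgren and Andersen \cite{AA} found one in weight $5/2$ whose
first member carries the partition numbers $p(n)$ in its nonholomorphic part, and
Andersen \cite{Andersen} later identified its coefficients with traces of
singular invariants.

The purpose of this note is to prove the main theorem of \cite{AA} by elementary
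complex analysis. We keep the notation of that paper. Write $z=x+iy\in\HH$,
$q^\alpha:=e^{2\pi i\alpha z}$ and $\Gamma:=\SL_2(\Z)$, and let $\ep$ be the
multiplier of $\eta(z):=q^{\frac1{24}}\prod_{n\geq1}(1-q^n)$, so that
\[
 \eta(\gamma z)=\ep(\gamma)(cz+d)^{\frac12}\eta(z),\qquad
 \gamma=\smat abcd\in\Gamma.
\]
The weakly holomorphic forms of weight $-1/2$ and multiplier $\overline\ep$ make
up the space $M^!_{-\frac12}(\overline\ep)=\eta^{-1}\C[j]$, where
$j=q^{-1}+744+\cdots$ is the modular invariant. For each positive
$m\equiv1\pmod{24}$ this space contains exactly one form
\[
 g_m=q^{-\frac m{24}}+\sum_{0<n\equiv-1\,(24)}c_m(n)q^{\frac n{24}},
\]
and the $c_m(n)$ are integers. For instance,
$g_1=\eta^{-1}=\sum_{n\geq0}p(n)q^{n-\frac1{24}}$.

Let $H^!_{\frac52}(\ep)\supseteq M^!_{\frac52}(\ep)$ be the spaces of weak
harmonic Maass forms and of weakly holomorphic forms of weight $5/2$ and
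multiplier $\ep$ on $\Gamma$ (Section~\ref{sec:prelim} has the definitions). Put
\[
 \xi f=\xi_{\frac52}f:=2iy^{\frac52}\,\overline{\frac{\partial f}{\partial\bar z}},
 \qquad\qquad
 \beta(y):=\Gamma\left(-\tfrac32,\tfrac{\pi y}6\right).
\]
Here $\Gamma(s,y)=\int_y^\infty e^{-t}t^{s-1}\,dt$ is continued analytically to
negative $y$, and all arguments are taken in $(-\pi,\pi]$.

\begin{theorem}[{Ahlgren and Andersen \cite[Theorem 1]{AA}}]\label{thm:basis}
Let $m\equiv1\pmod{24}$. Exactly one $h_m\in H^!_{\frac52}(\ep)$ has an expansion
\[
 h_m=q^{\frac m{24}}+\sum_{0<n\equiv1\,(24)}p_m^+(n)q^{\frac n{24}}
\]
when $m<0$, or
\[
 h_m=\sum_{0<n\equiv1\,(24)}p_m^+(n)q^{\frac n{24}}+i\beta(-my)q^{\frac m{24}}
 +\sum_{0<n\equiv-1\,(24)}p_m^-(n)\beta(ny)q^{-\frac n{24}}
\]
when $m>0$. These forms are a basis of $H^!_{\frac52}(\ep)$. If $m<0$ then
$h_m\in M^!_{\frac52}(\ep)$, and if $m>0$ then
\[
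 \xi h_m=\ptfrac6{\pi m}^{\frac32}g_m.
\]
Finally, $p_m^+(n)$ is real whenever $n\neq m$.
\end{theorem}

The substance of the theorem is the existence of $h_m$ for $m>0$. The proof in
\cite{AA}, which follows \cite{DIT:Inner}, starts from Poincar\'e series attached
to Whittaker functions, expands them in terms of Kloosterman sums and Bessel
functions, and differentiates the expansion in the spectral parameter. Existence
can also be deduced from the surjectivity of $\xi$, which then carries the whole
difficulty. Bruinier and Funke \cite[Theorem~3.7]{BF} proved surjectivity using
sheaf cohomology and Serre duality, and Bruggeman \cite[Theorem~1.1]{Bruggeman}
proved it for all complex weights using the perturbation theory of self-adjoint
operators.

We use none of these results. For $m>0$, integrating $g_m$ term by term shows
that the nonholomorphic part of $h_m$ has to be
\begin{equation}\label{eq:Gm}
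 G_m(z):=i\beta(-my)q^{\frac m{24}}
 -\sum_{0<n\equiv-1\,(24)}\ptfrac nm^{\frac32}c_m(n)\beta(ny)q^{-\frac n{24}}.
\end{equation}
We make $G_m$ modular by taking, at each point, a weighted mean $A$ of finitely
many of its translates under $\Gamma$. This changes its image under $\xi$.
However, no elliptic point has imaginary part strictly between $1/2$ and
$\sqrt3/2$. If the weights vary only in this gap, then the error is given by a
smooth, compactly supported function of $j\in\C$. The Cauchy transform $V$ of that
function removes the error, and
\[
 h_m=A+\eta\,\frac{dj}{dz}\,V(j).
\]
The trivial bound $V(j)=O(1/|j|)$ gives the shape of the Fourier expansion. No
infinite sum over $\Gamma$ occurs, and no Fourier coefficient has to be computed.

The idea of treating the equation $\xi h=g$ as a $\bar\partial$-problem comes from
\cite{BF}. Patching local solutions with a partition of unity and correcting by a
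Cauchy transform is the classical way to solve the first Cousin problem
\cite[\S\S1.2, 1.4]{Hormander}. Sums over $\Gamma$ cut off by height were used by
Ehlen and Sankaran \cite{ES}, together with existence results from \cite{BF}, to
invert the lowering operator on forms of moderate growth. What we add is a choice
of patching which disposes of the cusp and the elliptic points at once, so that
only a problem in the plane is left.

Our argument relies on the Hauptmodul $j$, so it does not replace \cite{BF} for
general groups. Nor does it give the series of Kloosterman sums for $p_m^\pm(n)$
which \cite{AA} obtains along the way. It leads instead to the following exact
formula.

\begin{theorem}\label{thm:arc}
Let $\rho:=e^{2\pi i/3}$. For all positive $m,n\equiv1\pmod{24}$, equal or not,
\[
 p_m^+(n)=-\int_\rho^{\rho+1}g_n(z)G_m(z)\,dz,
\]
where the path is the arc of the unit circle in $\HH$.
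\end{theorem}

The model for this formula is the construction of modular integrals in
\cite{DIT:Rational}, where the coefficients are likewise integrals of weakly
holomorphic forms of the dual weight.

Section~\ref{sec:prelim} contains the definitions and the uniqueness statement.
We prove Theorem~\ref{thm:basis} in Section~\ref{sec:construction} and
Theorem~\ref{thm:arc} in Section~\ref{sec:arc}.

\section{Weak harmonic Maass forms}\label{sec:prelim}

The facts in this section are standard (compare \cite[\S2]{AA} and
\cite[\S3]{BF}), and we include their short proofs. For $f:\HH\to\C$ and
$\gamma=\smat abcd\in\Gamma$, set
\[
 (f|\gamma)(z):=\overline\ep(\gamma)(cz+d)^{-\frac52}f(\gamma z)
 =\eta(z)\,(cz+d)^{-2}\,(f/\eta)(\gamma z).
\]
The second expression shows that this is a right action in which $-I$ acts
trivially. We call $f$ \emph{modular} if $f|\gamma=f$ for all $\gamma\in\Gamma$,
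and \emph{invariant} if $f\circ\gamma=f$ for all $\gamma\in\Gamma$. For smooth $f$
we have
$\eta\,\xi f=2i\,y^{\frac12}|\eta|^2\cdot\overline{y^2\,\partial_{\bar z}(f/\eta)}$.
Since $y^{\frac12}|\eta|^2$ is invariant, the chain rule gives
\begin{equation}\label{eq:equiv}
 \eta\,\xi(f|\gamma)=(\eta\,\xi f)\circ\gamma.
\end{equation}

The Laplacian of weight $5/2$ is
$\Delta_{\frac52}f=-2iy^{-\frac12}\,\overline{\partial_{\bar z}(\xi f)}$. A smooth
function $f$ is therefore \emph{harmonic}, meaning that $\Delta_{\frac52}f=0$,
exactly when $\xi f$ is holomorphic. Such an $f$ is real analytic: locally
$\partial_{\bar z}f$ is a convergent power series in $z-z_0$ and
$\bar z-\bar z_0$, and its termwise antiderivative in $\bar z$ differs from $f$ by
a holomorphic function.

\begin{lemma}\label{lem:xi}
For $m,n>0$ we have
\[
 \xi\left(\beta(ny)q^{-\frac n{24}}\right)=-\ptfrac6{\pi n}^{\frac32}q^{\frac n{24}},
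 \qquad
 \xi\left(i\beta(-my)q^{\frac m{24}}\right)=\ptfrac6{\pi m}^{\frac32}q^{-\frac m{24}}.
\]
Moreover, $\kappa:=\im\left(i\beta(-my)\right)$ does not depend on $y$.
\end{lemma}

\begin{proof}
For smooth $u$ and any real $n$, the definition of $\xi$ gives
\begin{equation}\label{eq:mode}
 \xi\left(u(y)q^{-\frac n{24}}\right)
 =y^{\frac52}e^{\frac{\pi ny}6}\,\overline{u'(y)}\,q^{\frac n{24}}.
\end{equation}
Since $(-1)^{-\frac52}=-i$, we have
\[
 \tfrac d{dy}\,\beta(ny)=-\ptfrac6{\pi n}^{\frac32}y^{-\frac52}e^{-\frac{\pi ny}6},
 \qquad
 \tfrac d{dy}\,i\beta(-my)=\ptfrac6{\pi m}^{\frac32}y^{-\frac52}e^{\frac{\pi my}6}.
\]
The two formulas follow, and $\kappa$ is constant because the last derivative is
real.
\end{proof}

Suppose that $f$ is modular and harmonic. Then $q^{-\frac1{24}}f$ has period $1$.
By \eqref{eq:mode}, in each Fourier term $u(y)q^{-\frac n{24}}$ of $f$ the
derivative $u'$ is a multiple of $y^{-\frac52}e^{-\frac{\pi ny}6}$. Hence
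\begin{equation}\label{eq:fourier}
 f=\sum_{n\equiv1\,(24)}a^+(n)q^{\frac n{24}}
 +\sum_{n\equiv-1\,(24)}a^-(n)\beta(ny)q^{-\frac n{24}}.
\end{equation}
We call the $a^\pm(n)$ with $n<0$ the \emph{principal coefficients} of $f$. As in
\cite{AA}, the space $H^!_{\frac52}(\ep)$ consists of the modular harmonic
functions with only finitely many nonzero principal coefficients. Its holomorphic
members form $M^!_{\frac52}(\ep)$.

\begin{lemma}\label{lem:unique}
If every principal coefficient of $f\in H^!_{\frac52}(\ep)$ is zero, then $f=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and Lemma~\ref{lem:xi}, the holomorphic function
$\eta\,\xi f$ is invariant and is $O(q)$, so it vanishes. Thus $f$ is holomorphic,
and $f/\eta$ is a modular form of weight $2$ on $\Gamma$ which is holomorphic at
$\infty$. The only such form is $0$.
\end{proof}

\section{Construction of the basis and proof of Theorem~\ref{thm:basis}}
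\label{sec:construction}

In the first two subsections we fix $g\in M^!_{-\frac12}(\overline\ep)$ and a
smooth function $G$ on $\HH$ with
\begin{equation}\label{eq:G}
 G(z+1)=e^{\frac{2\pi i}{24}}G(z),\qquad \xi G=g.
\end{equation}
Because $\eta g$ is invariant, \eqref{eq:equiv} shows that
\begin{equation}\label{eq:translates}
 \xi(G|\gamma)=g\qquad\text{for every }\gamma\in\Gamma.
\end{equation}
Let $\mathcal E:=\Gamma i\cup\Gamma\rho$ be the set of elliptic points, and let
$\mathcal F(Y)$ be the part of the closed standard fundamental domain on which
$y\leq Y$. We will use the classical facts that $j$ induces a bijection
$\Gamma\backslash\HH\to\C$ and that $dj/dz$ vanishes only on $\mathcal E$.

\subsection{A finite average}
Choose a smooth function $\theta:\R\to[0,1]$ with $\theta(y)=0$ for $y\leq3/5$ and
$\theta(y)=1$ for $y\geq4/5$. With $\Gamma_\infty:=\{\pm\smat1n01:n\in\Z\}$, define
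\begin{equation}\label{eq:A}
 A(z):=\frac{\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 \theta(\im\gamma z)\,(G|\gamma)(z)}
 {\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\theta(\im\gamma z)}.
\end{equation}
By \eqref{eq:G}, each term depends only on the coset of $\gamma$.

\begin{lemma}\label{lem:average}
The function $A$ is smooth and modular. We have $A=G$ for $y>2$, and $\xi A=g$ on
a neighborhood of $\mathcal E$.
\end{lemma}

\begin{proof}
The cosets correspond to coprime pairs $\pm(c,d)$, and
$\im\gamma z=y/|cz+d|^2$. So on a compact set only finitely many terms in
\eqref{eq:A} are nonzero. Every orbit contains a point with imaginary part at
least $\sqrt3/2>4/5$, so the denominator is at least $1$. Thus $A$ is smooth. It is
modular because right multiplication permutes the cosets. If $y>2$ and $c\neq0$,
then $\im\gamma z\leq1/y<1/2$. Only the trivial coset then contributes, and $A=G$.

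Now let $z_0\in\mathcal E$. Since $|ci+d|^2$ and $|c\rho+d|^2$ are positive
integers, each $\im\gamma z_0$ has the form $1/N$ or $\sqrt3/(2N)$ with $N$ a
positive integer. None of these numbers lies in $[3/5,4/5]$. Hence on a small disc
about $z_0$ each weight $\theta(\im\gamma z)$ is identically $0$ or identically
$1$. On that disc $A$ is the arithmetic mean of finitely many functions
$G|\gamma$, and \eqref{eq:translates} gives $\xi A=g$.
\end{proof}

\subsection{The Cauchy transform on the $j$-line}
The next lemma is the Cauchy--Pompeiu formula (see \cite[\S1.2]{Hormander}). We
write $\lambda$ for Lebesgue measure on $\C$.

\begin{lemma}\label{lem:cauchy}
Let $\varphi:\C\to\C$ be smooth with compact support, and put
\[
 V(t):=\frac1\pi\int_\C\frac{\varphi(w)}{t-w}\,d\lambda(w).
\]
Then $V$ is smooth, $\partial V/\partial\bar t=\varphi$, and $V(t)=O(1/|t|)$ as
$t\to\infty$.
\end{lemma}

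\begin{proof}
The bound is clear. Substituting $w=t+re^{i\alpha}$ gives
\[
 V(t)=-\frac1\pi\int_0^\infty\!\!\int_0^{2\pi}
 \varphi(t+re^{i\alpha})e^{-i\alpha}\,d\alpha\,dr,
\]
which may be differentiated under the integral sign any number of times. As
$\partial_{\bar w}=\frac12e^{i\alpha}\left(\partial_r+\frac ir\partial_\alpha\right)$,
we get
\[
 \frac{\partial V}{\partial\bar t}=-\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}
 \left(\partial_r+\tfrac ir\partial_\alpha\right)\varphi(t+re^{i\alpha})\,d\alpha\,dr.
\]
The $\partial_\alpha$ term contributes $0$, and the $\partial_r$ term contributes
$\varphi(t)$.
\end{proof}

To pass from functions of $j$ to weight $5/2$ we use the form
\[
 \omega:=\eta\,\frac{dj}{dz}
 =-2\pi i\left(q^{-\frac{23}{24}}-q^{\frac1{24}}-\cdots\right)\in M^!_{\frac52}(\ep),
\]
which vanishes only on $\mathcal E$. For any smooth $V$ on $\C$, the chain rule
gives
\begin{equation}\label{eq:chain}
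 \eta\,\xi\bigl(\omega\,V(j)\bigr)
 =2iy^{\frac52}|\omega|^2\,\overline{\frac{\partial V}{\partial\bar t}(j)}.
\end{equation}

\begin{proposition}\label{prop:lift}
If $g$ and $G$ are as in \eqref{eq:G}, then there is a modular function of the form
\[
 h=G+\sum_{0<n\equiv1\,(24)}a(n)q^{\frac n{24}},
\]
where the series converges on all of $\HH$.
\end{proposition}

\begin{proof}
The functions $\eta\,(g-\xi A)$ and $y^{\frac52}|\omega|^2$ are invariant, the
first by \eqref{eq:equiv}. We may therefore define $\varphi:\C\to\C$ by
\[
 \overline{\varphi(j(z))}:=\frac{\eta\,(g-\xi A)}{2iy^{\frac52}|\omega|^2}
 \quad\text{for }z\notin\mathcal E,
 \qquad \varphi(j(i))=\varphi(j(\rho)):=0.
\]
Away from $j(i)$ and $j(\rho)$ the function $\varphi$ is smooth, since $j$ is
locally biholomorphic outside $\mathcal E$. Near these two points $\varphi$
vanishes identically, by Lemma~\ref{lem:average} and the fact that $j$ is an open
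map. The same lemma shows that $\varphi$ is supported in the compact set
$j(\mathcal F(2))$. Take $V$ as in Lemma~\ref{lem:cauchy}, and set
\[
 h:=A+\omega\,V(j).
\]
Then $h$ is smooth and modular, and \eqref{eq:chain} gives
$\xi h=\xi A+(g-\xi A)=g$.

It follows that $q^{-\frac1{24}}(h-G)$ is holomorphic on $\HH$, and it has period
$1$. For $y>2$ it equals $q^{-\frac1{24}}\omega\,V(j)$. This is bounded as
$y\to\infty$, because $q^{-\frac1{24}}\omega=O(|q|^{-1})$ and
$V(j)=O(1/|j|)=O(|q|)$. So $q^{-\frac1{24}}(h-G)$ is a power series in $q$ which
converges for $|q|<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basis}}

\begin{proof}[Existence]
For $m<0$ we use the direct construction noted in \cite[\S1]{AA}. For $r\geq0$,
the form $\frac i{2\pi}\omega j^r\in M^!_{\frac52}(\ep)$ has integer coefficients
and leading term $q^{-\frac{23}{24}-r}$. An integral linear combination of these
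forms therefore equals $q^{\frac m{24}}+O(q^{\frac1{24}})$, and we take it as
$h_m$.

Let $m>0$. For $n>0$ the integral defining $\beta$ gives
$0<\beta(ny)\leq\ptfrac{\pi ny}6^{-\frac52}e^{-\frac{\pi ny}6}$. So on a compact
subset of $\HH$, any fixed partial derivative of the $n$-th term of \eqref{eq:Gm}
is $O\left(n^C|c_m(n)q^{\frac n{24}}|\right)$ for some $C$. Since the $q$-series of
$g_m$ converges on $\HH$, the function $G_m$ is smooth and may be differentiated
term by term. Lemma~\ref{lem:xi} now gives
\[
 \xi G_m=\ptfrac6{\pi m}^{\frac32}g_m.
\]
Let $h_m$ be the function which Proposition~\ref{prop:lift} attaches to $G=G_m$.
It is modular, it has the required expansion, and
$\xi h_m=\ptfrac6{\pi m}^{\frac32}g_m$ is holomorphic. Hence
$h_m\in H^!_{\frac52}(\ep)$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Uniqueness and the basis property]
By Lemma~\ref{lem:unique}, the linear map which sends $f\in H^!_{\frac52}(\ep)$ to
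its finitely supported sequence of principal coefficients is injective. The
expansions in the theorem say that $h_m$ has just one nonzero principal
coefficient, namely $a^+(m)=1$ if $m<0$ and $a^-(-m)=i$ if $m>0$. So $h_m$ is
unique. Each position in the sequence occurs for exactly one $m$, so the $h_m$ form
a basis.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Reality of the coefficients]
For $m<0$ the $p_m^+(n)$ are integers by construction. Let $m>0$, and write
$f^*(z):=\overline{f(-\bar z)}$. This operation fixes $q^\alpha$ for real $\alpha$,
and hence fixes $\eta$. It follows that
$f^*|\smat abcd=\left(f|\smat a{-b}{-c}d\right)^*$, so $h_m^*$ is modular. Since
$c_m(n)$ and $\beta(ny)$ are real for $n>0$, Lemma~\ref{lem:xi} gives
$G_m-G_m^*=2i\kappa q^{\frac m{24}}$. Therefore
\[
 \frac{h_m-h_m^*}{2i}=\kappa\,q^{\frac m{24}}
 +\sum_{0<n\equiv1\,(24)}\im\left(p_m^+(n)\right)q^{\frac n{24}}.
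\]
This function is modular and holomorphic, and its principal coefficients vanish.
By Lemma~\ref{lem:unique} it is zero, so $p_m^+(n)$ is real for $n\neq m$.
\end{proof}

\begin{remark}
The last step also gives $\im p_m^+(m)=-\kappa$. From the series
$\Gamma(s,t)=\Gamma(s)-t^s\sum_{r\geq0}\frac{(-t)^r}{r!\,(s+r)}$ we find that
$\kappa=\Gamma(-\frac32)=\frac43\sqrt\pi$. This agrees with
\cite[Proposition~11]{AA}. (The numerical expansion of $h_1$ in the introduction
to the arXiv version of \cite{AA} shows the opposite sign.)
\end{remark}

\section{Proof of Theorem~\ref{thm:arc}}\label{sec:arc}

The product $g_nh_m$ has weight $2$ and trivial multiplier, so the differential
$g_nh_m\,dz$ is preserved by $z\mapsto-1/z$. This map carries the arc from $\rho$
to $\rho+1$ onto itself and reverses its direction. The integral of $g_nh_m\,dz$
over the arc is therefore zero, and
\[
 -\int_\rho^{\rho+1}g_nG_m\,dz=\int_\rho^{\rho+1}g_n\,(h_m-G_m)\,dz.
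\]
The integrand on the right is holomorphic with period $1$, so the integral is the
constant term of
\[
 \left(q^{-\frac n{24}}+O(q^{\frac{23}{24}})\right)
 \sum_{0<\ell\equiv1\,(24)}p_m^+(\ell)q^{\frac\ell{24}}.
\]
That constant term is $p_m^+(n)$. \qed

\begin{remark}
The inner product formula \cite[Theorem~3]{AA} follows by Stokes' theorem, much as
in \cite[\S5]{AA}. Applied to $g_nG_m\,dz$ on $\mathcal F(Y)$ with $Y>1$, and
combined with Theorem~\ref{thm:arc}, it gives
\[
 \ptfrac6{\pi m}^{\frac32}\int_{\mathcal F(Y)}g_n\overline{g_m}\,y^{-\frac12}\,
 \frac{dx\,dy}{y^2}
 =p_m^+(n)+\int_{-\frac12+iY}^{\frac12+iY}g_nG_m\,dz.
\]
The functions $g_n-q^{-\frac n{24}}$ and $G_m-i\beta(-my)q^{\frac m{24}}$ tend to
$0$ uniformly as $y\to\infty$. By orthogonality of the Fourier terms, the last
integral is thus $\delta_{m,n}\,i\beta(-mY)+o(1)$ as $Y\to\infty$. For $m\neq n$
the left side therefore tends to $p_m^+(n)$. For a general regularization which
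covers the case $m=n$, see Bringmann, Diamantis and Ehlen \cite{BDE}.
\end{remark}

\end{document}
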